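\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\gp}{\mathfrak p}
\newcommand{\oo}{\mathcal O}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\per}{\operatorname{per}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title[Density of Noetherian symbolic Rees algebras]{The density of space monomial primes with Noetherian symbolic Rees algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a field of characteristic $0$. Up to an error smaller than $0.089$, we determine the proportion of triples $(a,b,c)$ for which the ideal of the curve $(t^a,t^b,t^c)$ has Noetherian symbolic Rees algebra. More than two thirds of the triples have this property, and more than $13\%$ do not. The error comes only from special negative curves. Apart from these, almost every Noetherian triple has a binomial as its negative curve.
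\end{abstract}

\section{Introduction}

Let $Q$ be a prime ideal of a Noetherian ring $A$. The symbolic powers $Q^{(n)}=Q^nA_Q\cap A$ form the \emph{symbolic Rees algebra} $R_s(Q)=\bigoplus_{n\ge0}Q^{(n)}t^n$. Cowsik~\cite{Cow} asked whether this ring is Noetherian when $A$ is a polynomial ring over a field. Roberts~\cite{Ro} gave the first counterexample.

The standard test case is the following. By a \emph{triple} we mean three positive integers $(a,b,c)$ with greatest common divisor $1$. Let $\gp=\gp_K(a,b,c)\subset K[x,y,z]$ be the ideal of the curve $(t^a,t^b,t^c)$ over a field $K$. We call the triple \emph{Noetherian} if $R_s(\gp)$ is Noetherian.

Huneke~\cite{Hu} and Cutkosky~\cite{C} gave criteria for this property. Goto, Nishida and Watanabe~\cite{GNW} found the first non-Noetherian triples in characteristic $0$, and Gonz\'alez and Karu~\cite{GK} found many more by toric methods. Recently Kurano~\cite{Ku} showed that $(5,103,169)$ is not Noetherian.

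Most of this work is organized around the \emph{negative curve}. Give $x,y,z$ the degrees $a,b,c$. A negative curve is an irreducible form in $\gp^{(m)}$ of degree less than $m\sqrt{abc}$. It is unique up to a scalar if it exists, and the largest such $m$ is its \emph{multiplicity}. The multiplicity is $1$ exactly when the form is a binomial. In that case Inagawa and Kurano~\cite{IK} decided finite generation completely, following \cite{GK} and \cite{KN}. For higher multiplicity, Gonz\'alez-Anaya, Gonz\'alez and Karu \cite{GGK1,GGK2} studied particular families of curves, and the example of \cite{Ku} has $m=7$.

We say that a negative curve is \emph{non-special} if its Newton polygon contains more than $m(m+1)/2$ lattice points. This means that a dimension count forces its existence. Binomials are non-special. The terminology is adapted from \cite{GGK2}. Special negative curves exist but appear to be rare; the first ones were found in \cite{KM}.

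This paper asks what happens for a typical triple. The \emph{density} of a set of triples is the limit, as $X\to\infty$, of its proportion among the triples in $[1,X]^3$. Upper and lower densities are defined in the usual way. Put
\[
\mathcal D=\{(p,q,s)\mid p,q>0,\ p+q<1,\ s\in\bR/\bZ\}.
\]
For integers $i,j\ge0$ with $n=i+j\ge1$, put
\[
\mathcal B_{ij}=\{(p,q,s)\in\mathcal D\mid i<(n+\{is\})p,\ \ j<(n+\{-js\})q\},
\]
where $\{\ \}$ is the fractional part. Finally, put
\begin{equation}\label{delta}
\mathcal N=\bigcup_{i,j}\mathcal B_{ij},\qquad
\nu=\int_{\mathcal N}\frac{dp\,dq\,ds}{p+q},\qquad
\delta=\frac{9}{\pi^2}(1-\nu).
\end{equation}

\begin{Theorem}\label{main}
Let $K$ be a field of characteristic $0$.
\begin{enumerate}
\item The triples whose negative curve is a binomial have density $9/\pi^2=0.911\ldots$. The Noetherian ones among them have density $\delta$, and $2/3<\delta<0.773$.
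\item Outside a set of density $0$, every other Noetherian triple has a special negative curve.
\end{enumerate}
In particular, the Noetherian triples have lower density at least $\delta$ and upper density at most $\delta+1-9/\pi^2$. The non-Noetherian triples have lower density greater than $0.138$.
\end{Theorem}

So counterexamples to Cowsik's question make up a positive proportion of all space monomial primes, and so do the positive cases. To our knowledge neither fact was known. In positive characteristic a triple with a negative curve is Noetherian \cite{C}. Hence more than $13\%$ of all triples behave like the examples of \cite{GNW}: they are Noetherian in every characteristic except $0$.

Part (1) combines the criterion of \cite{IK} with an equidistribution theorem of Marklof~\cite{Ma}. Part (2) rests on a new obstruction to Huneke's condition (Theorem~\ref{obstruction}). It applies to all non-special negative curves of multiplicity at least $2$ at once and does not use their equations.

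The theorem does not give the exact density unconditionally. That density is $\delta$ if the Noetherian triples with a special negative curve have density $0$, which we cannot prove. We also do not decide whether a negative curve always exists, a question studied in \cite{CK,KM,GGK3}. Moreover, the triples with a fixed entry have density $0$, so the theorem of \cite{Ku} is not a consequence of ours.

Section~2 translates the problem into one about triangles. Section~3 proves the obstruction. Section~4 treats binomials. Section~5 proves Theorem~\ref{main}, and shows that a positive proportion of triples have no non-special negative curve.

\section{Negative curves and triangles}

Finite generation and the negative curve are unaffected by field extensions \cite[Remark~2.4(3)]{Ku}. So from now on $K$ is algebraically closed of characteristic $0$.

For a triple $(a,b,c)$, put
\begin{align*}
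M&=\{(i,j,k)\in\bZ^3\mid ai+bj+ck=0\},\\
\Delta&=\{(i,j,k)\in\bR_{\ge0}^3\mid ai+bj+ck=\sqrt{abc}\}.
\end{align*}
We regard $\Delta$, up to translation, as a triangle in $M\otimes\bR$. It has area $1/2$ with respect to $M$. A basis of $M$ identifies $K[M]$ with $K[v_1^{\pm1},v_2^{\pm1}]$. Let $e=(1,1)$ be the identity of this torus.

For a polygon $P$, let $d_\Delta(P)$ be the least $t\ge0$ such that a translate of $t\Delta$ contains $P$. This number is continuous in $\Delta$. Take a form that is not divisible by $x$, $y$ or $z$, and divide it by one of its monomials. The result is an element $f\in K[M]$, with Newton polygon $P$, say. The form has degree $d_\Delta(P)\sqrt{abc}$. It lies in $\gp^{(m)}$ if and only if $f$ has multiplicity at least $m$ at $e$. Thus a negative curve is an irreducible $f\in K[M]$ whose multiplicity $m$ at $e$ satisfies
\begin{equation}\label{neg}
d_\Delta(P)<m .
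\end{equation}
In particular $2\area(P)<m^2$.

Suppose that $d=\gcd(a,b)>1$. Then $\gp_K(a,b,c)$ is the extension of $\gp_K(a/d,b/d,c)$ under the finite free map $z\mapsto z^d$, and the same holds for the symbolic powers. The two triples have the same triangle, and one is Noetherian if and only if the other is. We may therefore use results proved for pairwise coprime triples.

Let $Y$ be the blow-up at $e$ of the toric surface of $\Delta$, and let $E$ be the exceptional curve. We use the following forms of the criteria of Huneke and Cutkosky (\cite{Hu,C}; see \cite[Proposition~2.1 and Remark~2.4]{Ku}).

\begin{Proposition}\label{huneke}
Suppose that $(a,b,c)$ is Noetherian.
\begin{enumerate}
\item If there is no negative curve, then $abc$ is a square.
\item If $C\subset Y$ is the proper transform of a negative curve, then there is $g\in K[M]$, not a unit, whose proper transform is disjoint from $C$.
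\end{enumerate}
\end{Proposition}

Let $f$ be irreducible, with multiplicity $m\ge2$ at $e$. Its Newton polygon $P$ is then two-dimensional. Let $\per(P)$ be the number of lattice points on the boundary of $P$. Take the toric surface whose fan consists only of the origin and the inner normal rays $\rho$ of the edges of $P$, and let $U$ be its blow-up at $e$. We again write $E$ for the exceptional curve. Let $B_\rho$ be the boundary curves of $U$, and put $B=\sum B_\rho$.

The proper transform $\widetilde C\subset U$ of $f=0$ is a complete integral curve. It meets every $B_\rho$, and
\begin{equation}\label{numbers}
\widetilde C\cdot E=m,\qquad \widetilde C\cdot B=\per(P),\qquad \widetilde C^2=2\area(P)-m^2 .
\end{equation}

\begin{Lemma}\label{nonspecial}
A non-special negative curve of multiplicity $m\ge2$ satisfies $\per(P)=m+1$ and $2\area(P)=m^2-1$.
\end{Lemma}

\proof
Put $n=m^2-2\area(P)\ge1$. By Pick's formula, non-speciality gives $\per(P)\ge m+n$. Since $K_U=E-B$, adjunction gives $-n+m-\per(P)\ge-2$. Hence $n=1$ and $\per(P)=m+1$.
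\qed

\medskip
Let $\mathcal G$ be the space of positively oriented triangles of area $1/2$ in $\bR^2$, with ordered vertices, taken up to translation. It is a copy of $\mathrm{SL}_2(\bR)$. Put $\mathcal X=\mathrm{SL}_2(\bZ)\backslash\mathcal G$, and let $\mu$ be its invariant probability measure. Each triple defines a point of $\mathcal X$. A suitably oriented basis of $M$ lifts this point to $\mathcal G$.

\begin{Proposition}\label{equi}
If $\mathcal A\subset\mathcal X$ has boundary of measure $0$, then the triples lying in $\mathcal A$ have density $\mu(\mathcal A)$.
\end{Proposition}

\proof
Put
\[
L(a,b,c)=c^{-1/2}\{(i,j)\in\bZ^2\mid ai+bj\equiv0 \bmod c\}.
\]
We use the following theorem of Marklof (\cite{Ma}; see also \cite{MS}). Let $R\subset\bR_{>0}^3$ be a bounded box. As $X\to\infty$, the lattices $L(a,b,c)$ of the triples in $XR$ equidistribute in the space of lattices of covolume $1$.

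In the coordinates $(ai,bj)/\sqrt{abc}$, the triangle $\Delta$ is the standard triangle. The lattice $M$ is the image of $L(a,b,c)$ under $\mathrm{diag}(\sqrt{a/b},\sqrt{b/a})$. This matrix preserves the measure and is nearly constant on small boxes away from the coordinate planes. Cutting the unit cube into such boxes shows that the pairs $(M,\Delta)$ equidistribute in $\mathcal X$.
\qed

\section{Huneke's condition}

In this section we prove the following theorem.

\begin{Theorem}\label{obstruction}
Let $f\in K[v_1^{\pm1},v_2^{\pm1}]$ be irreducible, with multiplicity $m\ge2$ at $e$ and with $\per(P)>m$. Then there is a proper real algebraic subset $Z(f)\subset\mathcal G$ with the following property. If a Noetherian triple has, in some basis, triangle $\Delta$ and negative curve $f$, then $\Delta\in Z(f)$.
\end{Theorem}

The idea is to restrict to $\widetilde C$ the logarithmic derivatives of the polynomial $g$ in Proposition~\ref{huneke}. Their values on $B$ determine them, and these values are the vertices of the triangle of $g$. Euler's identity along $E$ then gives a linear relation among the vertices. Derivatives of such polynomials are used for a different purpose in \cite[Proposition~2.5]{Ku}.

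Put $V=H^0(\widetilde C,\oo_U(E)|_{\widetilde C})$. The functions $v_1-1$ and $v_2-1$ induce homogeneous coordinates $\xi_1,\xi_2$ on $E$, and $\oo_U(E)|_E=\oo_E(-1)$. Restriction gives linear maps
\[
\beta:V\to H^0(\oo_{\widetilde C\cap B}),\qquad
\lambda:V\to H^0(\oo_E(-1)|_{\widetilde C\cap E}),
\]
where the intersections are taken as schemes. By \eqref{numbers}, the divisor $E-B$ has negative degree on $\widetilde C$. Hence \emph{$\beta$ is injective}. The kernel of $\lambda$ is $H^0(\oo_{\widetilde C})=K$.

Let $\alpha$ be a non-constant map from the set of rays $\rho$ to $\{1,2,3\}$. Write elements of $(K^2)^3$ as $(w_1,w_2,w_3)$, with $w_i=(w_{i1},w_{i2})$. Let $W_\alpha$ be the subspace of those elements for which there are $\psi_1,\psi_2\in V$ satisfying
\begin{itemize}
\item[(a)] $\beta(\psi_k)$ is the constant $w_{\alpha(\rho),k}$ on $\widetilde C\cap B_\rho$, for all $\rho$ and $k$;
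\item[(b)] $\xi_1\lambda(\psi_1)+\xi_2\lambda(\psi_2)$ is a constant function on $\widetilde C\cap E$.
\end{itemize}
Taking constant $\psi_k$ shows that $W_\alpha$ contains every $(w,w,w)$.

\begin{Lemma}\label{proper}
$W_\alpha\ne(K^2)^3$.
\end{Lemma}

\proof
Suppose that equality holds. We may assume that $1$ is a value of $\alpha$. Take $w_2=w_3=0$, and take $w_1$ to be first $(1,0)$ and then $(0,1)$. Since $\beta$ is injective, the corresponding pairs are $(\psi,0)$ and $(0,\psi)$ for one and the same $\psi\in V$. This $\psi$ equals $1$ on $\widetilde C\cap B_\rho$ if $\alpha(\rho)=1$, and equals $0$ there otherwise. As $\alpha$ is not constant, neither is $\psi$. So $\lambda(\psi)\ne0$.

By (b), there are $c_1,c_2\in K$ with $\xi_k\lambda(\psi)=c_k$. They are not both $0$, because $\xi_1$ and $\xi_2$ generate $\oo_E(1)$. Hence $\lambda(\psi)$ vanishes nowhere. Since
\[
(c_2\xi_1-c_1\xi_2)\lambda(\psi)=0,
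\]
a non-zero linear form vanishes on the scheme $\widetilde C\cap E$. But this subscheme of $E\simeq\mathbb P^1$ has length $m\ge2$, a contradiction.
\qed

\medskip
\noindent{\it Proof of Theorem~\ref{obstruction}.}
By Lemma~\ref{proper}, there is a non-zero linear form $L_\alpha$ with rational coefficients that vanishes on $W_\alpha\cap(\bQ^2)^3$. Evaluate it on the vertices of a triangle. The condition $L_\alpha=0$ is invariant under translations and dilations. The positively oriented triangles form an open subset of $(\bR^2)^3$, so this condition defines a proper algebraic subset of $\mathcal G$. Let $Z(f)$ be the union of these finitely many subsets and of the set of triangles having a side parallel to an edge of $P$.

Consider a Noetherian triple with triangle $\Delta$ and negative curve $f$. We may assume that no side of $\Delta$ is parallel to an edge of $P$. Then each ray $\rho$ lies in the interior of the normal cone of one vertex of $\Delta$. Let $\alpha(\rho)$ be the index of that vertex. The rays do not all lie in a half-plane, so $\alpha$ is not constant.

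There is a birational morphism $U\to Y$ that sends $\widetilde C$ onto $C$. It contracts $B_\rho$ to the torus-fixed point of index $\alpha(\rho)$, which therefore lies on $C$.

Take $g$ as in Proposition~\ref{huneke}(2). Let $w_1,w_2,w_3\in\bQ^2$ be the vertices of the smallest triangle $t\Delta+w$ containing the Newton polygon of $g$. Here $t>0$, since $g$ is not a unit. Put
\[
\psi_k=\frac{v_k}{g}\,\frac{\partial g}{\partial v_k}\qquad(k=1,2).
\]
We examine these rational functions on $U$ near $\widetilde C$.

At the points of $\widetilde C$ outside $B\cup E$ we have $g\neq0$, so $\psi_k$ is regular there.

Next let $i=\alpha(\rho)$. The curve $g=0$ misses the fixed point of index $i$, so $w_i$ is an exponent of $g$. Every other exponent $w'$ of $g$ satisfies $\langle\rho,w'-w_i\rangle>0$. Hence, along $B_\rho$, the polynomial $g$ is a monomial with exponent $w_i$ times a function equal to $1$ on $B_\rho$. So $\psi_k$ is regular along $B_\rho$, and its restriction to $B_\rho$ is the constant $w_{ik}$.

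Finally let $g_r(\xi_1,\xi_2)$ be the leading form of $g$ at $e$, of degree $r$. It does not vanish on $\widetilde C\cap E$, because the two proper transforms are disjoint. So near $\widetilde C\cap E$ the function $\psi_k$ has at most a simple pole along $E$, and its polar part is $g_r^{-1}\partial g_r/\partial\xi_k$.

Thus $\psi_1$ and $\psi_2$ restrict to elements of $V$ that satisfy (a). Euler's identity gives
\[
\xi_1\lambda(\psi_1)+\xi_2\lambda(\psi_2)=r,
\]
which is (b). Therefore $(w_1,w_2,w_3)\in W_\alpha$, and $\Delta\in Z(f)$.
\qed

\medskip
In characteristic $p$ the same argument gives only a relation modulo $p$, which is satisfied once $g$ is replaced by $g^p$.

There are infinitely many non-special negative curves, and a countable union of hypersurfaces can contain every triple. The next lemma overcomes this difficulty.

\begin{Lemma}\label{limit}
Consider a sequence of triples, with bases, whose triangles $\Delta_k$ converge to $\Delta\in\mathcal G$. Suppose that they have non-special negative curves $f_k$ of multiplicities $m_k\ge2$. Then $f_k$ is constant up to units along a subsequence, or $\Delta$ has a side parallel to a non-zero lattice vector.
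\end{Lemma}

\proof
Choose translates of the $\Delta_k$ that converge to $\Delta$. By \eqref{neg}, a translate of the Newton polygon $P_k$ of $f_k$ lies in $m_k\Delta_k$.

Suppose first that $m_k$ is bounded along a subsequence. Then along a further subsequence $m_k$ is constant, and so is $P_k$ up to translation. By \eqref{neg}, these $f_k$ are all negative curves of one triple. By uniqueness they agree up to units.

Now suppose that $m_k\to\infty$. By Lemma~\ref{nonspecial}, the area of $P_k/m_k$ tends to $1/2$. So suitable translates of the convex sets $P_k/m_k$ converge to $\Delta$.

Let $L$ be a bound for the Euclidean perimeters of the $\Delta_k$. The Euclidean perimeter of $P_k$ is at most $Lm_k$. So the edges of $P_k$ whose primitive vector is longer than $2L$ have total lattice length at most $m_k/2$. Since $\per(P_k)=m_k+1$, the remaining edges have total lattice length greater than $m_k/2$. Their directions belong to a fixed finite set.

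After passing to a subsequence, $P_k/m_k$ therefore has an edge with a fixed rational direction and with length bounded below. These edges accumulate on a segment of positive length in a supporting line of $\Delta$. That segment lies in a side of $\Delta$.
\qed

\section{Binomial negative curves}

For a vector $v$, put $\|v\|=d_\Delta([0,v])$. This is the norm whose unit ball is the hexagon $\Delta-\Delta$, of area $3$. The binomial of a primitive vector $v\in M$ is a negative curve if and only if $\|v\|<1$.

In a basis with $v=(0,\pm1)$, the longest vertical chord of $\Delta$ has length $1/\|v\|$. Since $\Delta$ has area $1/2$, its horizontal width is $\|v\|$. It follows that at most one pair $\pm v$ of primitive vectors has norm less than $1$. Let $\mathcal U\subset\mathcal X$ be the open set where there is such a pair and no side of $\Delta$ is parallel to it.

For a point of $\mathcal U$, choose an oriented basis with $v=(0,\pm1)$ such that the side joining the leftmost and rightmost vertices is the upper side. Let $s$ be the slope of this side. Let $s_1<s$ and $s_3>s$ be the slopes of the lower left and lower right sides. Put
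\[
p=\frac1{s-s_1},\qquad q=\frac1{s_3-s}.
\]
The basis is unique up to an integral shear, so $p$, $q$ and $s\bmod1$ are well defined.

\begin{Lemma}\label{measure}
The map $(p,q,s)$ sends $\mathcal U$ to $\mathcal D$, and it carries $\mu|_{\mathcal U}$ to the measure
\[
\frac9{\pi^2}\,\frac{dp\,dq\,ds}{p+q}.
\]
In particular, $\mu(\mathcal U)=9/\pi^2$.
\end{Lemma}

\proof
Let $h_1$ and $h_2$ be the horizontal distances from the middle vertex to the left and right vertices. Then $\|v\|=h_1+h_2$, and the vertical chord through the middle vertex has length $1/(h_1+h_2)$. Hence
\[
p=h_1(h_1+h_2),\qquad q=h_2(h_1+h_2).
\]
This gives $p+q=\|v\|^2<1$ and $dp\,dq=2(p+q)\,dh_1\,dh_2$.

We use the unfolding behind Siegel's mean value formula \cite{Si}. Fix $\Delta$ to be the standard triangle and let the lattice vary. Then the pairs consisting of a lattice and a primitive vector $v$ carry the measure $\zeta(2)^{-1}dv\,ds$, where $s\in\bR/\bZ$ is the shear parameter.

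The hexagon consists of six triangular sectors. On each of them $(h_1,h_2)$ is a system of linear coordinates of Jacobian $\pm1$. Identifying $v$ with $-v$ leaves three sectors. So the image measure is $3\zeta(2)^{-1}dh_1\,dh_2\,ds$, which is the measure in the statement. The integral of $1/(p+q)$ over $\mathcal D$ is $1$.
\qed

\medskip
We now state the criterion of \cite{IK}, in which the numerical condition is called EMU.

\begin{Theorem}[Inagawa--Kurano]\label{IK}
Let $a,b,c$ be pairwise coprime and let $K$ have characteristic $0$. Suppose that $\gp$ is not a complete intersection and that its negative curve is a binomial. In the above basis, let $u$ be the denominator of $s$. Let $\Delta_u$ be the triangle with sides of slopes $s_1,s,s_3$ and with upper side joining $(0,0)$ to $(u,us)$. For $1\le i\le u$, let $\ell_i$ be the number of lattice points of $\Delta_u$ with first coordinate $i$. Sort these numbers as $\ell'_1\le\dots\le\ell'_u$. Then $R_s(\gp)$ is Noetherian if and only if $\ell'_i\ge i$ for all $i$.
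\end{Theorem}

If $a,b,c$ are pairwise coprime and $\gp$ is a complete intersection, then, after permuting the variables, $\gp=(x^b-y^a,\ z-x^iy^j)$ by \cite{He}. A negative curve is then one of these two binomials. So either a side of $\Delta$ is vertical or $u=1$.

\begin{Lemma}\label{region}
Consider a triple in $\mathcal U$ with $u>1/(1-p-q)$. It is Noetherian if and only if $(p,q,s)\notin\mathcal N$.
\end{Lemma}

\proof
Since $u\ge2$, Theorem~\ref{IK} applies. For $i,j\ge0$ put
\[
l_i={}^\#(\bZ\cap[is_1,is]),\qquad r_j={}^\#(\bZ\cap[js,js_3]).
\]
Then $\ell_i=\min(l_i,r_{u-i})$. Since $p,q<1$, we have $l_1,r_1\ge1$. Adding intervals gives
\begin{equation}\label{super}
l_{i+1}\ge l_i+l_1-1,\qquad r_{j+1}\ge r_j+r_1-1 .
\end{equation}
So both sequences are non-decreasing, and $l_0=r_0=1$.

The condition of Theorem~\ref{IK} fails if and only if, for some $1\le n<u$, at least $n+1$ of the numbers $\ell_i$ are at most $n$. By monotonicity, this happens if and only if there are $i,j\ge0$ with
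\[
i+j=n,\qquad l_i\le n,\qquad r_j\le n .
\]
The inequality $l_i\le n$ is equivalent to $i<(n+\{is\})p$. The inequality $r_j\le n$ is equivalent to $j<(n+\{-js\})q$. Together they say that $(p,q,s)\in\mathcal B_{ij}$.

On $\mathcal B_{ij}$ we have $n<(n+1)(p+q)$, that is,
\begin{equation}\label{finite}
n+1<\frac1{1-p-q}.
\end{equation}
So the restriction $n<u$ holds automatically.
\qed

\begin{Lemma}\label{bounds}
We have $0.15237<\nu<0.26852$. Consequently $2/3<\delta<0.773$ and $9\nu/\pi^2>0.138$.
\end{Lemma}

\proof
All measures in this proof are taken with respect to $dp\,dq\,ds/(p+q)$. The symmetry $(p,q,s)\mapsto(q,p,-s)$ exchanges $\mathcal B_{ij}$ and $\mathcal B_{ji}$. Take $0<s<1$. Then
\[
\mathcal B_{10}=\Big\{p>\frac1{1+s}\Big\},\qquad
\mathcal B_{11}=\Big\{p>\frac1{2+s},\ q>\frac1{3-s}\Big\}.
\]

For the lower bound, note that $\mathcal B_{10}$, $\mathcal B_{01}$ and $\mathcal B_{11}$ are pairwise disjoint. Indeed, on $\mathcal B_{10}$ we have $p>1/2$, and also $\frac1{1+s}+\frac1{3-s}\ge1$. For fixed $s$, a region $\{p>p_0,\ q>q_0,\ p+q<1\}$ with $p_0+q_0\le1$ has measure $\phi(p_0+q_0)$, where
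\[
\phi(\sigma)=1-\sigma+\sigma\log\sigma .
\]
So $\mathcal B_{10}$ has measure
\[
\int_0^1\phi\Big(\frac1{1+s}\Big)ds=1-\log2-\tfrac12(\log 2)^2 .
\]
The function $\phi$ is convex, and the mean of $\frac1{2+s}+\frac1{3-s}$ is $2\log\frac32$. So $\mathcal B_{11}$ has measure at least $\phi(2\log\frac32)$. Hence
\[
\nu\ge2-2\log2-(\log2)^2+\phi(2\log\tfrac32)>0.13325+0.01912 .
\]

For the upper bound, \eqref{super} shows that $l_n\le n$ implies $l_1=1$. Thus $\mathcal B_{n0}\subset\mathcal B_{10}$, and likewise $\mathcal B_{0n}\subset\mathcal B_{01}$. If $i,j\ge1$, then on $\mathcal B_{ij}$ we have
\[
1-p-q<\frac1{n+1}<\min(p,q).
\]
The region $\mathcal T=\{1-p-q<\min(p,q)\}$ has measure
\[
\int_{2/3}^1\frac{3\sigma-2}{\sigma}\,d\sigma=1-2\log\tfrac32 .
\]
On $\mathcal B_{10}\setminus\mathcal T$ we have $s>1/p-1$ and $q\le(1-p)/2$. So this set has measure at most
\[
\int_{1/2}^1\Big(2-\frac1p\Big)\frac{1-p}{2p}\,dp=\tfrac32\log2-1 .
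\]
The same bound holds for $\mathcal B_{01}\setminus\mathcal T$. Altogether $\nu\le5\log2-2\log3-1<0.26852$.

The remaining claims follow from $0.91189<9/\pi^2<0.911891$.
\qed

\begin{Remark}\rm
By \eqref{finite}, the sets $\mathcal B_{ij}$ with $i+j>N$ contribute at most $1/(N+2)$ to $\nu$. So $\delta$ can be computed to any precision. A rough evaluation suggests $\delta\approx0.75$. We have not proved this value and do not use it.
\end{Remark}

\section{The proof of the main theorem}

\noindent{\it Proof of Theorem~\ref{main}.}
(1) The boundary of $\mathcal U$ has measure $0$. It contains the triples whose negative curve is a binomial parallel to a side of $\Delta$. By Proposition~\ref{equi} and Lemma~\ref{measure}, the triples with a binomial negative curve have density $9/\pi^2$.

By \eqref{finite}, the sets $\mathcal B_{ij}$ form a locally finite family in $\mathcal D$. So the boundary of $\mathcal N$ has measure $0$. The points at which $s$ is rational with denominator at most $1/(1-p-q)$ lie in a locally finite union of planes. The corresponding triples therefore have density $0$.

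Lemma~\ref{region} applies to all other triples in $\mathcal U$. By Proposition~\ref{equi} and Lemma~\ref{measure}, the Noetherian triples in $\mathcal U$ have density $\delta$, and the non-Noetherian ones have density $9\nu/\pi^2$. Lemma~\ref{bounds} gives the numerical bounds.

(2) For given $a$ and $b$, at most $\sqrt X$ integers $c\le X$ make $abc$ a square. By Proposition~\ref{huneke}(1), the Noetherian triples without a negative curve have density $0$.

It remains to consider the set $\mathcal S$ of Noetherian triples with a non-special negative curve of multiplicity at least $2$. Let $\varepsilon>0$. Choose a compact set $\mathcal K\subset\mathcal G$ whose image in $\mathcal X$ has interior of measure greater than $1-\varepsilon$. Let $Z\subset\mathcal K$ be the set of triangles in $\mathcal K$ that come from triples in $\mathcal S$.

Let $\Delta$ be a point of the closure $\overline Z$. Apply Lemma~\ref{limit} to a sequence in $Z$ converging to $\Delta$. In the first case of that lemma, Lemma~\ref{nonspecial} and Theorem~\ref{obstruction} show that $\Delta\in Z(f)$, where $f$ is the negative curve of some triple. In the second case, $\Delta$ has a side parallel to a lattice vector. So $\overline Z$ lies in a countable union of proper algebraic subsets of $\mathcal G$.

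The image of $\overline Z$ in $\mathcal X$ is therefore a compact set of measure $0$. By Proposition~\ref{equi}, the triples in this image have density $0$. The triples outside the image of $\mathcal K$ have upper density at most $\varepsilon$. Hence $\mathcal S$ has upper density at most $\varepsilon$. Since $\varepsilon$ is arbitrary, $\mathcal S$ has density $0$.

The last assertions of the theorem follow from (1).
\qed

\medskip
Finally we show that non-special curves do not account for almost all triples.

\begin{Proposition}\label{rest}
The triples that have no non-special negative curve have positive lower density.
\end{Proposition}

\proof
Take $\Delta_0\in\mathcal G$ with vertices $(0,0)$, $(1,s)$ and a third vertex whose first coordinate lies strictly between $0$ and $1$. Choose it so that all three slopes are irrational. Then $\|(0,1)\|=1$, and all primitive vectors other than $\pm(0,1)$ have norm greater than $1$.

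Let $f$ be irreducible, with multiplicity $m\ge2$. The Laurent polynomial $f(v_1,1)$ is non-zero and vanishes to order at least $m$ at $v_1=1$. So $P$ has horizontal width at least $m$. If $d_{\Delta_0}(P)\le m$, then the leftmost and rightmost vertices of $P$ differ by $(m,ms)$. This is impossible, because $s$ is irrational. Hence $d_{\Delta_0}(P)>m$.

By Lemma~\ref{limit}, some neighbourhood of $\Delta_0$ contains no triple with a non-special negative curve of multiplicity at least $2$. Shrink it so that only $\pm(0,1)$ can be primitive of norm at most $1$. The condition $\|(0,1)\|>1$ then defines a non-empty open subset in which no binomial is negative. Proposition~\ref{equi} completes the proof.
\qed

\medskip
So at least one of two things happens on a set of positive upper density. Either there is a special negative curve, or there is no negative curve at all. We do not know which.

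\end{document}
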